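\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Spacing of Dirichlet eigenvalues under random perturbations of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} The Dirichlet Laplacian is considered in a domain
obtained from an arbitrary smooth bounded domain in $\R^n$ by a small random
shift of its boundary. For a shift of class $C^1$, the probability that the
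eigenvalues $\lambda_k,\ldots,\lambda_{k+q}$ lie within $\delta$ mean spacings
of each other is shown to be $O(k^\varepsilon\delta^q+k^{-A})$ for all
$\varepsilon,A>0$. Apart from the factor $k^\varepsilon$ and the remainder,
this is the bound satisfied by a Poisson sequence. Consequently, for almost
every such domain all but finitely many gaps exceed $k^{-1-\varepsilon}$ mean
spacings. Smoother shifts are treated with an explicit loss in the exponent.
No assumption is made about the billiard flow.

\section{Introduction}

Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of the Dirichlet
Laplacian in a bounded domain in $\R^n$, $n\ge2$. We ask how far apart they
are driven by a typical small change of the domain. The classical tool is
Hadamard's formula \cite{H}. If the boundary is shifted by $th$ along the
outward normal, then a simple eigenvalue with normalized eigenfunction $u$
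becomes
\[
\lambda-t\int_{\partial\Omega}h\,(\partial_\nu u)^2\,dS+o(t).
\]
Kozlov \cite{K} extended this formula to very general perturbations, and
described the splitting of a multiple eigenvalue by a finite dimensional
problem. Micheletti \cite{Mi} and Uhlenbeck \cite{U} proved that all
eigenvalues of a generic domain are simple. These results treat one eigenvalue
at a time. The constants in \cite{K} depend on the neighbouring eigenvalues,
and \cite{Mi,U} give no information on the size of the gaps as $k\to\infty$.

By Weyl's law, the mean spacing near $\lambda_k$ is a constant multiple of
\[
d_k=k^{2/n-1}.
\]
On this scale the eigenvalues are expected to behave like a Poisson sequence
for a typical integrable billiard \cite{BT}, and to repel each other for a
chaotic one \cite{BGS}. Both conjectures predict that the eigenvalues of a
typical domain cluster no more than a Poisson sequence does. We prove this
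prediction, up to a factor $k^\varepsilon$, for random $C^1$ perturbations of
any smooth domain.

We now describe the perturbations. Let $\Omega_0$ be a bounded open set with
smooth boundary $\Gamma$ and outward normal $\nu_0$. Near $\Gamma$ we use the
coordinates $x=y+\tau\nu_0(y)$, $y\in\Gamma$. For each large integer $j$ fix a
smooth partition of unity $\{\psi_a\}_{a\in\cA_j}$ on $\Gamma$ such that
\[
\psi_a\ge0,\qquad \operatorname{supp}\psi_a\subset B(y_a,2^{-j}),\qquad
|\nabla^i\psi_a|\le C_i2^{ij},
\]
where the points $y_a\in\Gamma$, $a\in\cA_j$, are at least $c2^{-j}$ apart.
Given $s\ge1$ and a sufficiently large $j_0$, put
\begin{equation}\label{model}
h_\omega=\sum_{j\ge j_0}j^{-3}2^{-sj}\sum_{a\in\cA_j}\omega_a\psi_a ,
\end{equation}
where all the $\omega_a$ are independent and uniformly distributed on
$[-1,1]$. Every $h_\omega$ belongs to $C^s(\Gamma)$, and its norm tends to zero
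as $j_0\to\infty$. Let $\Omega_\omega$ be the perturbed domain, whose boundary
is $\tau=h_\omega(y)$. From now on $\lambda_k=\lambda_k(\Omega_\omega)$ and
$\sigma=(s-1)/n$.

\begin{theorem}\label{T1}
For every integer $q\ge1$ and all $\varepsilon,A>0$ there is a constant $C$
such that
\begin{equation}\label{main}
\PP\big(\lambda_{k+q}-\lambda_k\le\delta\,d_k\big)
\le Ck^\varepsilon(k^\sigma\delta)^q+Ck^{-A}
\end{equation}
for all $k\ge1$ and $\delta>0$.
\end{theorem}

The main case is $s=1$, when $\sigma=0$. Then, almost surely,
\begin{equation}\label{as}
\lambda_{k+q}-\lambda_k\ge k^{-1/q-\varepsilon}d_k\qquad\mbox{for all large }k,
\end{equation}
and $1/q$ is the critical exponent for a Poisson sequence. For example, in the
plane $\lambda_{k+1}-\lambda_k\ge k^{-1-\varepsilon}$ for all large $k$. We show
in Sect.~\ref{Ssharp} that for $s=1$ the estimate (\ref{main}) is sharp up to
$k^\varepsilon$ when $\Omega_0$ consists of $q+1$ congruent components. For
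connected $\Omega_0$ one expects level repulsion, which would give a higher
power of $\delta$. We do not prove this, and we do not claim that the factor
$k^\sigma$ is optimal for $s>1$.

To our knowledge, bounds of this strength were previously available only when
the eigenvalues are given by explicit formulas. Blomer, Bourgain,
Radziwi{\l}{\l} and Rudnick \cite{BBRR} showed that the least gap among the
first $N$ eigenvalues of almost every rectangle is $N^{-1+o(1)}$. In the
opposite direction, Boulard \cite{Bo} proved that a Baire generic rough planar
domain has arbitrarily small gaps.

The closest methods come from the theory of random Schr\"odinger operators.
For the lattice Anderson model, bounds of Poisson type are due to Wegner
\cite{W} and Minami \cite{Min}; see \cite{CGK} for the estimates of all orders.
They rely on each random variable acting as a perturbation of rank one. For
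continuum operators, Dietlein and Elgart \cite{DE} obtained a spacing estimate
near the bottom of the spectrum, with a bound that decays more slowly than any
power of $\delta$. We use Wegner's averaging, the resampling argument of
\cite{CGK} (see \cite{HK} for finite rank), and the idea from \cite{DE} of
studying isolated groups of eigenvalues. Our reduction to such a group is in
the spirit of \cite[Sect.~4.1]{K}.

The new point is the use of bumps $\psi_a$ slightly narrower than the
wavelength. Such a bump acts as a perturbation of bounded rank, up to an error
of any prescribed polynomial order. On an isolated group of eigenvalues it acts
as a perturbation of rank one, up to a small negative power of $k$. This allows
us to remove the eigenvalues from a group one by one, through a bounded number
of scales.

In Sect.~\ref{S2} we collect the classical facts that are used and formulate
three propositions. The first two are proved in Sect.~\ref{S3}. The third one
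and Theorem~\ref{T1} are proved in Sect.~\ref{S4}. Sect.~\ref{S5} contains the
almost sure estimates and the example showing sharpness.

\section{Perturbation of eigenvalues}\label{S2}

\subsection{Statement of the perturbation problem}

We write $\Omega=\Omega_\omega$, and $\nu$ for its outward normal. The
eigenfunctions $u_i$ are real and orthonormal. Functions from $H^1_0(\Omega)$
are extended by zero, and $\|\cdot\|$ is the $L^2$-norm. The positive constants
$c$ and $C$ may depend on the data in (\ref{model}) and on fixed parameters
such as $q$, $\varepsilon$, $A$. They never depend on $\omega$, $k$ or $\delta$.

We take $j_0$ so large that $|h_\omega(y)-h_\omega(y')|\le|y-y'|$ and
$\nu\cdot\nu_0\ge1/2$ for all $\omega$. For small $t$, the modulus of continuity
of $\nabla h_\omega$ is at most
\[
C\sum_j j^{-3}\min(1,2^jt)\le C|\log t|^{-2}.
\]
Thus the domains $\Omega_\omega$ are uniformly of class $C^{1,\rm Dini}$. Put
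\[
M(u;x,\rho)^2=\rho^{-n}\int_{B(x,\rho)}|\nabla u|^2 .
\]
We need two known boundary estimates. Let $x\in\partial\Omega$, $0<\rho\le c$
and $0\le\lambda\rho^2\le1$. Let $u\in H^1$ solve $\Delta u+\lambda u=0$ in
$\Omega\cap B(x,\rho)$ and vanish on $\partial\Omega\cap B(x,\rho)$. Write
$M=M(u;x,\rho)$.

\smallskip\noindent
(A) On the closure of $\Omega\cap B(x,\rho/2)$ we have $|\nabla u|\le CM$ and
\[
|\nabla u(x')-\nabla u(x'')|\le M\,\varpi(|x'-x''|/\rho),
\]
where $\varpi$ is a fixed modulus of continuity.

\smallskip\noindent
(B) There are a fixed $\alpha\in(0,1]$, a function $G$ depending only on
$\Omega$, $x$, $\rho$, and a number $g(u)$ such that
\[
|u(x')-g(u)G(x')|\le CM|x'-x|\,(|x'-x|/\rho)^\alpha,
\qquad x'\in\Omega\cap B(x,c\rho).
\]

Both reduce to statements about harmonic functions on passing to
$u(x)e^{\sqrt\lambda\,x_{n+1}}$. Then (A) is the gradient estimate in
$C^{1,\rm Dini}$ domains \cite{Wi,DEK}. In (B), take for $G/\rho$ the harmonic
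measure of $\Omega\cap\partial B(x,\rho)$ in $\Omega\cap B(x,\rho)$. The
quotient $u/G$ is H\"older continuous by the boundary Harnack principle
\cite{JK}, applied after writing the harmonic function as a difference of two
non-negative ones. Finally, $G(x')\le C|x'-x|$ by (A).

By (A), eigenfunctions belong to $C^1(\overline\Omega)$. Hence Rellich's
identity
\begin{equation}\label{rellich}
\int_{\partial\Omega}(X\cdot\nu)(\partial_\nu u)^2dS
=\int_\Omega\Big(2\sum_{i,l}\partial_iX_l\,\partial_iu\,\partial_lu
-\dv X\,(|\nabla u|^2-\lambda u^2)\Big)
\end{equation}
holds for every smooth vector field $X$ and every eigenfunction $u$ with
eigenvalue $\lambda$. Taking for $X$ first the field $x$ and then an extension
of $\nu_0$, we obtain, as in \cite{HT},
\begin{equation}\label{flux}
c\lambda\le\int_{\partial\Omega}(\partial_\nu u)^2dS\le C\lambda
\qquad\mbox{if }\|u\|=1.
\end{equation}
We use Hadamard's formula in the following form, which is a consequence of
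(\ref{rellich}) and analytic perturbation theory \cite[Ch.~VII]{Ka}. The
eigenvalues of $({\rm id}+tX)(\Omega)$ issuing from $\lambda$ form analytic
branches. Their derivatives at $t=0$ are the eigenvalues of the quadratic form
$-\int_{\partial\Omega}(X\cdot\nu)(\partial_\nu u)^2dS$ on the eigenspace.

\subsection{Formulation of results}

The first proposition is deterministic and requires no regularity. Let
$N(\Omega,E)$ be the number of Dirichlet eigenvalues not exceeding $E$.

\begin{prop}\label{P1}
Given $n$, $\varepsilon>0$ and $A>0$, there are $p_1$ and $E_0$ with the
following property. If $E\ge E_0$, and two bounded open sets $\Omega$,
$\Omega'$ coincide outside a ball of radius $E^{-1/2-\varepsilon}$, then
\[
N(\Omega,E)\le N(\Omega',E+E^{-A})+p_1 .
\]
\end{prop}

Now fix $\varepsilon\in(0,1)$ and $A>0$. It suffices to prove (\ref{main}) for
large $k$, and we assume that $k$ is large throughout Sections
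\ref{S2}--\ref{S4}. Put $\Lambda=k^{2/n}$. All the domains $\Omega_\omega$ lie
between two fixed balls, so $ci^{2/n}\le\lambda_i\le Ci^{2/n}$. Choose a
constant $K$ such that
\begin{equation}\label{window}
2\Lambda/K\le\lambda_i\le K\Lambda/2\qquad\mbox{for }k/2\le i\le2k,
\end{equation}
and put $J=[\Lambda/K,K\Lambda]$. Only one level $j$ of the sum (\ref{model})
will be varied. It is determined by
\[
\tfrac12\Lambda^{-1/2-2\varepsilon}<r:=2^{-j}\le\Lambda^{-1/2-2\varepsilon}.
\]
Below, the index $a$ runs over this $\cA_j$, which has at most $Cr^{1-n}$
elements. We set
\[
b=j^{-3}r^s,\qquad \beta=b/r,\qquad \eta_0=b\Lambda r^{n-1},\qquad
\eta=\Lambda^{-\varepsilon}\eta_0 .
\]
Then $\beta\to0$ and $\Lambda r^2\to0$ as $k\to\infty$, and
\begin{equation}\label{eta}
k^{-\sigma}d_k\,\Lambda^{-2\varepsilon(n+s)}\le\eta\le1 .
\end{equation}

\begin{prop}\label{P2}
There is an integer $p$, independent of $k$, such that the event
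\[
\cG=\{\mbox{every closed interval of length $\eta$ in $J$ contains fewer than
$p$ eigenvalues}\}
\]
has probability at least $1-\Lambda^{-A}$.
\end{prop}

We fix such a $p$, with $p>q+1$. A \emph{block} is a set of consecutive
indices. For a block $\cD$ put
\[
\diam\cD=\max_{i,l\in\cD}|\lambda_i-\lambda_l|,\qquad
\sep\cD=\min_{i\in\cD,\ l\notin\cD}|\lambda_i-\lambda_l| .
\]
Let $\cC$ be a block that contains $k$ and has at most $p$ elements. For a block
$\cD\subset\cC$ we introduce the event
\[
\cE(\cD;\delta,w,W)=\{\diam\cD\le\delta,\ \sep\cD\ge w,\ \diam\cC\le W\}.
\]

\begin{prop}\label{P3}
Let $\cD\subset\cC$ have at least two elements. Let $\cD_1$ and $\cD_2$ be
obtained from $\cD$ by deleting its first and its last element, respectively.
If $w\le\min(W,\eta)$ and $\log^2\Lambda\le w/\delta\le\Lambda^{\alpha\varepsilon}$,
then
\[
\PP\big(\cE(\cD;\delta,w,W)\big)\le\frac{C\delta\log\Lambda}{w}
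\sum_{i=1,2}\PP\Big(\cE\Big(\cD_i;C\delta,\frac{w}{C\log\Lambda},4W\Big)\Big)
+\Lambda^{-A}.
\]
\end{prop}

\section{Proofs of Propositions \ref{P1} and \ref{P2}}\label{S3}

\subsection{Proof of Proposition \ref{P1}}

Let $R=E^{-1/2}$ and $r_0=E^{-1/2-\varepsilon}$. All balls in this proof are
concentric with the given one. Put $Q(u)=\|\nabla u\|^2-E\|u\|^2$. This form is
coercive on $H^1_0(\Omega\cap B_R)$, because the first eigenvalue of $B_R$
exceeds $2E$.

Take the span of the eigenfunctions of $\Omega$ with eigenvalues at most $E$.
Subtract from each of its elements the $Q$-orthogonal projection onto
$H^1_0(\Omega\cap B_R)$. This operation does not increase $Q$, and it is
injective by coercivity. We obtain a space $Y\subset H^1_0(\Omega)$ of dimension
$N(\Omega,E)$ such that
\begin{equation}\label{Y}
Q(u)\le0,\qquad Q(u,v)=0\qquad\mbox{for }u\in Y,\ v\in H^1_0(\Omega\cap B_R).
\end{equation}

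Let $Y_i\subset L^2(B_{2^{-i}R})$ consist of the restrictions of the elements
of $Y$, and let $T_i:Y_i\to Y_{i+1}$ be the restriction map. Clearly
$\|T_i\|\le1$. For $\varrho=2^{-i}R$, relation (\ref{Y}) gives Caccioppoli's
inequality
\[
\|\nabla u\|_{L^2(B_{3\varrho/4})}\le C_n\varrho^{-1}\|u\|_{L^2(B_\varrho)} .
\]
Fix $L$ with $2\varepsilon L>A+1+2\varepsilon$. Cover $B_{\varrho/2}$ by
$m=m(n,L)$ non-overlapping cubes of side $c_n4^{-L}\varrho$ contained in
$B_{3\varrho/4}$. If $u$ has mean zero on each cube, Poincar\'e's inequality
gives $\|T_iu\|\le4^{-L}\|u\|_{L^2(B_\varrho)}$. So at most $m$ singular values
of $T_i$ exceed $4^{-L}$. The exterior power of $T_i$ of order $2m$ therefore
has norm at most $4^{-Lm}$.

Choose $l$ with $2r_0\le2^{-l}R<4r_0$. The same exterior power of
$T_{l-1}\cdots T_0$ has norm at most $4^{-Lml}$. Hence the $2m$-th singular value
of this product is at most $2^{-Ll}\le(4E^{-\varepsilon})^L$. Thus
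\[
\|u\|_{L^2(B_{2r_0})}\le(4E^{-\varepsilon})^L\|u\|
\]
on a subspace of $Y$ of codimension at most $2m$.

Let $\chi$ be a cut-off function equal to $0$ in $B_{3r_0/2}$ and to $1$ outside
$B_{2r_0}$. For $u$ in this subspace and $E$ large, we have
$\chi u\in H^1_0(\Omega')$ and $\|\chi u\|\ge\|u\|/2$. By (\ref{Y}) with
$v=(1-\chi^2)u$,
\[
Q(\chi u)=Q(u)+\int|\nabla\chi|^2u^2
\le Cr_0^{-2}(4E^{-\varepsilon})^{2L}\|u\|^2\le E^{-A}\|\chi u\|^2 .
\]
The minimax principle gives the assertion with $p_1=2m$. \qed

\subsection{Dependence on one coefficient}

Let $x_a=y_a+h_\omega(y_a)\nu_0(y_a)\in\partial\Omega$. These points are at
least $cr$ apart. Take $\chi\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and
put
\[
X_a(x)=b\,\psi_a(y)\,\chi\big((\tau-h_\omega(y_a))/r\big)\,\nu_0(y).
\]
This field is supported in a ball $B_a=B(x_a,C_0r)$ and satisfies
$|\nabla X_a|\le C\beta$. For $|t|\le2$ the map $\Phi_t={\rm id}+tX_a$ is a
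diffeomorphism. It takes $\Omega$ onto the domain in which $\omega_a$ is
replaced by $\omega_a+t$. Hence $\lambda_i$ is a Lipschitz function of
$(\omega_a)_{a\in\cA_j}$. It is non-increasing in each variable, since
$\psi_a\ge0$.

Write $\partial_a=\partial/\partial\omega_a$. Moving in the direction
$(1,\ldots,1)$ adds $tb$ to $h_\omega$. At a point of differentiability,
Hadamard's formula therefore shows that
$\sum_a|\partial_a\lambda_i|=b\int_{\partial\Omega}(\nu_0\cdot\nu)(\partial_\nu u)^2dS$
for some normalized eigenfunction $u$ with eigenvalue $\lambda_i$. By
(\ref{flux}),
\begin{equation}\label{speed}
cb\lambda_i\le\sum_a|\partial_a\lambda_i|\le Cb\lambda_i\qquad\mbox{almost surely.}
\end{equation}

\subsection{Proof of Proposition \ref{P2}}

Put $\xi=\eta\Lambda^{-n/2}$. By (\ref{eta}), this is at least a fixed negative
power of $\Lambda$. Freeze all variables except $\omega_a=x$, and denote the
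counting function by $N(x,E)$. Proposition~\ref{P1} provides $p_1$, independent
of $k$, such that
\begin{equation}\label{inter}
N(x,E)\le N(x',E+\xi)+p_1
\end{equation}
for all $x,x'\in[-1,1]$ and $\Lambda/(2K)\le E\le2K\Lambda$.

Let $I$ be a closed interval that meets $J$ and has length at most $3\eta$. Let
$n_I$ be the number of eigenvalues in $I$, and let $I^+$ be the closed
$2\xi$-neighbourhood of $I$. Applying (\ref{inter}) at both ends of $I$, we get
\begin{equation}\label{persist}
n_I(x)\le n_{I^+}(x')+2p_1\qquad\mbox{for all }x,x'\in[-1,1].
\end{equation}
Monotonicity of the eigenvalues and (\ref{inter}) also give
\begin{equation}\label{aver}
\int_{-1}^1\sum_{\lambda_i\in I}|\partial_a\lambda_i|\,dx
=\int_I\big(N(1,E)-N(-1,E)\big)dE\le p_1|I|+C\xi\Lambda^{n/2}\le C\eta .
\end{equation}
For $m\ge1$ we apply (\ref{speed}), and then integrate the term with index $a$
over $\omega_a$, using (\ref{persist}) and (\ref{aver}):
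\begin{align*}
\PP(n_I\ge m)&\le\frac C{b\Lambda}\sum_a
\EE\Big[{\bf 1}_{\{n_I\ge m\}}\sum_{\lambda_i\in I}|\partial_a\lambda_i|\Big]\\
&\le\frac{Cr^{1-n}\eta}{b\Lambda}\,\PP(n_{I^+}\ge m-2p_1)
=C\Lambda^{-\varepsilon}\,\PP(n_{I^+}\ge m-2p_1).
\end{align*}
Start with $|I|=2\eta$ and repeat this a fixed number $l$ of times. We find
$\PP(n_I>2p_1l)\le(C\Lambda^{-\varepsilon})^l$. Every interval of length $\eta$
in $J$ lies in one of $C\Lambda/\eta$ intervals of length $2\eta$. In view of
(\ref{eta}), it remains to choose $l$ large and to put $p=2p_1l+1$. \qed

\section{Proof of Theorem \ref{T1}}\label{S4}

\subsection{Some inequalities}

We first extend the upper bound (\ref{flux}) from the boundary to a layer
slightly thinner than the wavelength.

\begin{lem}\label{L1}
Let $u$ be a normalized eigenfunction with a sufficiently large eigenvalue
$\lambda$. If $0<\rho\le\lambda^{-(1+\varepsilon)/2}$, then
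\[
F(\rho):=\int_{\partial\Omega}M(u;x,\rho)^2\,dS_x\le C\lambda .
\]
\end{lem}

\begin{proof}
For every $\gamma>0$ there are $C_\gamma$ and $\rho_\gamma$ such that, under the
assumptions of (A) and for $\rho\le\rho_\gamma$,
\begin{equation}\label{cauchy}
M(u;x,\rho/2)^2\le\gamma M(u;x,\rho)^2
+C_\gamma\rho^{1-n}\int_{\partial\Omega\cap B(x,\rho/2)}(\partial_\nu u)^2dS .
\end{equation}
Indeed, otherwise there are counterexamples with $\rho\to0$ and
$C_\gamma\to\infty$. Rescale them to the unit ball and normalize them by $M=1$.
Along a subsequence, the domains converge in $C^1$ to a half-space. By (A), we
may assume that the solutions converge in $C^1$, up to the boundary, in the
ball of radius $1/2$. The limit solves a Helmholtz equation in a half-ball and
has zero Cauchy data on the flat side. Its extension by zero is analytic, so
the limit vanishes. This contradicts $M(u;x,\rho/2)^2>\gamma$.

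Take $\gamma=2^{-1/\varepsilon}$. Integrating (\ref{cauchy}) over
$\partial\Omega$ and using (\ref{flux}), we obtain
$F(\rho/2)\le\gamma F(\rho)+C\lambda$ for $\rho\le\lambda^{-1/2}$. Since
$\|\nabla u\|^2=\lambda$, we also have $F(\lambda^{-1/2})\le C\lambda^{3/2}$.
Therefore
\[
F(2^{-l}\lambda^{-1/2})\le C\gamma^l\lambda^{3/2}+C\lambda\le C\lambda
\qquad\mbox{if }2^{l+1}\ge\lambda^{\varepsilon/2}.
\]
Intermediate radii are covered by the inequality $F(\rho')\le2^nF(\rho)$ for
$\rho/2\le\rho'\le\rho$.
\end{proof}

From now on $\rho=\Lambda^{-1/2-\varepsilon}$. We introduce the quadratic forms
\begin{gather*}
e_a(u)=\beta\int_{B_a}|\nabla u|^2,\qquad
m_a(u)=\beta r^nM(u;x_a,\rho)^2,\\
v_a(u)=\int_{\partial\Omega}(X_a\cdot\nu)(\partial_\nu u)^2dS\ge0 .
\end{gather*}

\begin{lem}\label{L2}
{\rm(i)} If $\lambda_i\in J$, then
\[
e_a(u_i)\le Cm_a(u_i),\qquad \sum_am_a(u_i)\le Cb\Lambda,\qquad
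\sum_av_a(u_i)\ge cb\Lambda .
\]
{\rm(ii)} Let $\cD\subset\cC$, and let $H_0$ be the span of the $u_i$,
$i\in\cD$. For each $a$ there is a subspace of $H_0$ of codimension at most one
on which
\[
e_a(u)\le C\Lambda^{-2\alpha\varepsilon}\|u\|^2\sum_{i\in\cD}m_a(u_i).
\]
\end{lem}

\begin{proof}
(i) The first inequality follows from (A). The third follows from (\ref{flux})
and $\sum_a\psi_a=1$. For the second, note that the sets
$\partial\Omega\cap B(x_a,cr)$ are disjoint for small $c$, and that
$B(x_a,\rho)\subset B(x,2\rho)$ for $x$ in such a set. Hence
$\sum_aM(u_i;x_a,\rho)^2\le Cr^{1-n}F(2\rho)$, and Lemma~\ref{L1} applies.

(ii) Apply (B) at $x_a$. Consider $u=\sum_{i\in\cD}z_iu_i$ with $\|u\|=1$ and
$\sum z_ig(u_i)=0$. Put $M^2=\sum_{i\in\cD}M(u_i;x_a,\rho)^2$. By (B) and (A),
\[
|u|\le CMr(r/\rho)^\alpha,\qquad |\Delta u|\le CM\Lambda r
\qquad\mbox{in }\Omega\cap B(x_a,2C_0r).
\]
Caccioppoli's inequality gives
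\[
\int_{B_a}|\nabla u|^2\le CM^2r^n\big((r/\rho)^{2\alpha}+\Lambda^2r^4\big)
\le CM^2r^n\Lambda^{-2\alpha\varepsilon}. \qedhere
\]
\end{proof}

\subsection{A finite dimensional reduction}

Let $\cD$, $\delta$, $w$, $W$ be as in Proposition~\ref{P3}, and fix
$\omega\in\cE(\cD;\delta,w,W)\cap\cG$. Let $\lambda$ be the least eigenvalue
with index in $\cD$. Put
\begin{gather*}
S=\sum_{i\in\cD}\lambda_i,\qquad V_a=\sum_{i\in\cD}v_a(u_i),\qquad
U_a=\sum_{i\in\cD}m_a(u_i),\\
R_a=\sum_{i\notin\cD,\ \lambda_i\in J}\frac{e_a(u_i)}{|\lambda_i-\lambda|}.
\end{gather*}
Since $\sep\cD>0$, these quantities do not depend on the choice of
eigenfunctions, and $\partial_aS=-V_a$ by Hadamard's formula.

The denominators in $R_a$ are at least $w$, and $w\le\eta$. Dividing $J$ into
intervals of length $\eta$ and using $\omega\in\cG$, we see that the sum of
their reciprocals is at most $Cw^{-1}\log\Lambda$. By Lemma~\ref{L2}(i),
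\[
\sum_a\Big(U_a+\frac{wR_a}{\log\Lambda}+\eta_0\Big)\le Cb\Lambda,\qquad
\sum_aV_a\ge cb\Lambda .
\]
We call the index $a$ \emph{good} if
\begin{equation}\label{good}
U_a+\frac{wR_a}{\log\Lambda}+\eta_0\le C_1V_a .
\end{equation}
The constant $C_1$ is fixed so large that the other indices carry at most half
of $\sum_aV_a$. Then
\begin{equation}\label{many}
\sum_{a\ \rm good}|\partial_aS|\ge cb\Lambda .
\end{equation}

Let $\lambda_i(t)$ and $S(t)$ denote the values obtained on replacing
$\omega_a$ by $\omega_a+t$. The next lemma says that a good coefficient moves
only one eigenvalue of the block.

\begin{lem}\label{L3}
There is $c_1>0$ with the following property. Let $a$ be good, and put
\[
T=\frac{c_1w}{V_a\log\Lambda},\qquad \ell=\frac{c_1w}{4\log\Lambda}.
\]
Then $T\le1$, and the following assertions hold for $|t|\le T$.

{\rm(i)} $1/3\le(\lambda_i(t)-\lambda)/(\lambda_i-\lambda)\le2$ for
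$i\notin\cD$.

{\rm(ii)} $|\lambda_i(t)-\lambda|\le C\delta$ for $i\in\cD_1$ if $t\ge0$, and
for $i\in\cD_2$ if $t\le0$.

{\rm(iii)} $|S(\pm T)-S(0)|>\ell$.
\end{lem}

\begin{proof}
The bound $T\le1$ follows from $w\le\eta_0\le C_1V_a$. For $u\in H_0^1(\Omega)$
put
\[
Q_t(u)=\int_{\Phi_t(\Omega)}\big(|\nabla(u\circ\Phi_t^{-1})|^2
-\lambda(u\circ\Phi_t^{-1})^2\big)=Q_0(u)+P_t(u).
\]
Let $\mu_1(t)\le\mu_2(t)\le\cdots$ be the eigenvalues of $Q_t$ in $L^2(\Omega)$.
The Jacobian of $\Phi_t$ is $1+O(\beta)$, so the minimax principle gives
\begin{equation}\label{mu}
\lambda_i(t)-\lambda=(1+O(\beta))\,\mu_i(t).
\end{equation}
Since $x_a\in\partial\Omega$, we have $\int_{B_a}u^2\le Cr^2\int_{B_a}|\nabla u|^2$.
A change of variables then gives
\begin{equation}\label{Pbound}
|P_t(u,v)|\le C|t|\,e_a(u)^{1/2}e_a(v)^{1/2}.
\end{equation}
Expanding $P_t$ to first order in $t$ and using (\ref{rellich}), we also get
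\begin{equation}\label{Pdiag}
|P_t(u_i)+tv_a(u_i)|\le C(\beta+\Lambda r^2)|t|\,e_a(u_i),\qquad i\in\cD .
\end{equation}

Write $u=f+z$, where $f\in H_0$ and $z=\sum_{i\notin\cD}z_iu_i$. Put
$[z]^2=\sum|\lambda_i-\lambda|z_i^2$. We apply the Cauchy--Schwarz inequality to
the terms of $z$ with $\lambda_i\in J$. For the remaining terms we use
$e_a\le\beta\|\nabla\cdot\|^2$, together with the bound
$\lambda_i\le2|\lambda_i-\lambda|$ that follows from (\ref{window}). This gives
$e_a(z)\le2(R_a+2\beta)[z]^2$. By (\ref{good}),
\[
|t|\,e_a(z)\le\zeta[z]^2,\qquad \zeta=2C_1c_1+4\beta .
\]
If $c_1$ is small, it follows from (\ref{Pbound}) that
\[
|P_t(u)-P_t(f)|\le\tfrac12[z]^2+C\zeta|t|\,e_a(f).
\]
Consequently $Q_t$ lies between the two forms
\begin{equation}\label{compare}
\sum_{i\notin\cD}\big(\lambda_i-\lambda\pm\tfrac12|\lambda_i-\lambda|\big)z_i^2
+Q^\pm(f),
\end{equation}
where
\[
Q^\pm(f)=Q_0(f)+P_t(f)\pm C\zeta|t|\,e_a(f).
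\]

For $\|f\|=1$ we have $0\le Q_0(f)\le\delta$ and $e_a(f)\le CU_a$. Moreover,
$|t|U_a\le C_1c_1w/\log\Lambda$. So the eigenvalues of $Q^\pm$ on $H_0$ are less
than $w/2$ in absolute value. The other eigenvalues of (\ref{compare}) are at
least $w/2$ in absolute value, and have the same signs and order as the numbers
$\lambda_i-\lambda$. Hence the eigenvalues of $Q^\pm$ occupy exactly the
positions $i\in\cD$. The minimax principle and (\ref{mu}) now give (i).

On the unit sphere of the subspace from Lemma~\ref{L2}(ii),
\[
|Q^\pm(f)|\le\delta+C\Lambda^{-2\alpha\varepsilon}|t|U_a\le C\delta,
\]
because $w\le\Lambda^{\alpha\varepsilon}\delta$. Thus $Q^-$ has at most one
eigenvalue below $-C\delta$, and $Q^+$ has at most one above $C\delta$. It
follows that $\lambda_i(t)\ge\lambda-C\delta$ for $i\in\cD_1$, and that
$\lambda_i(t)\le\lambda+C\delta$ for $i\in\cD_2$. Since $\lambda_i(t)$ is
non-increasing, this proves (ii).

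Finally, $\sum_{i\in\cD}\mu_i(t)$ lies between the traces of $Q^-$ and $Q^+$. By
(\ref{Pdiag}), (\ref{mu}) and (\ref{good}),
\[
|S(t)-S(0)+tV_a|\le C\delta+C(\beta+\Lambda r^2+\zeta)|t|V_a
\le C\delta+\tfrac12|t|V_a ,
\]
provided $c_1$ is small enough. Since $TV_a=4\ell$ and
$\delta\le w/\log^2\Lambda$, we obtain (iii).
\end{proof}

\subsection{Proof of Proposition \ref{P3}}

Let $\cB_a$ be the event that $\omega\in\cE(\cD;\delta,w,W)\cap\cG$ and $a$ is
good. Put
\[
\cE'=\cE(\cD_1;C\delta,\ell/4,4W)\cup\cE(\cD_2;C\delta,\ell/4,4W).
\]
Freeze all variables except $\omega_a=x$. We regard $S$ as a non-increasing
Lipschitz function of $x$, and $\cB_a$, $\cE'$ as subsets of $[-1,1]$.

Let $x\in\cB_a$, and suppose that $d=|S(x')-S(x)|\le\ell$. By
Lemma~\ref{L3}(iii) and monotonicity, $|x'-x|<T$. By Lemma~\ref{L3}(ii), at the
point $x'$ all eigenvalues of $\cD$ except the first or the last one are within
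$C\delta$ of $\lambda$. The exceptional one is then at distance $d+O(\delta)$
from $\lambda$. We draw two conclusions.

\smallskip\noindent
a) If $x'\in\cB_a$ as well, then $d\le C\delta$, since $\diam\cD\le\delta$ at
$x'$.

\smallskip\noindent
b) If $\ell/2\le d\le\ell$, then $x'\in\cE'$. Indeed, $\delta/\ell\to0$ as
$k\to\infty$. By Lemma~\ref{L3}(i), the eigenvalues outside $\cD$ stay at
distance at least $w/3$ from $\lambda$, and those in $\cC$ stay within $2W$ of
$\lambda$.

\smallskip
Choose a maximal subset of $S(\cB_a)$ whose points are more than $\ell$ apart,
and let $m$ be its cardinality. By a), the measure of $S(\cB_a)$ is at most
$C\delta m$. On the other hand, one of the points $x\pm T$ belongs to $[-1,1]$.
By b) and Lemma~\ref{L3}(iii), the set $S(\cE')$ therefore contains an interval
of length $\ell/2$ within distance $\ell$ of each chosen point. No number
belongs to more than two of these intervals, so the measure of $S(\cE')$ is at
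least $m\ell/4$. Thus
\[
\int_{\cB_a}|\partial_aS|\,dx\le\frac{C\delta}{\ell}\int_{\cE'}|\partial_aS|\,dx .
\]
Integrate over the remaining variables and sum over $a$. Using (\ref{many}) on
the left and (\ref{speed}) on the right, we arrive at
\[
cb\Lambda\,\PP\big(\cE(\cD;\delta,w,W)\cap\cG\big)
\le\frac{C\delta}{\ell}\,b\Lambda\,\PP(\cE').
\]
It remains to apply Proposition~\ref{P2}. \qed

\subsection{Completion of the proof}

For $q+1\le m\le p$, let $G_m(\delta)$ be the maximum of
$\PP(\diam\cC\le\delta)$ over the blocks $\cC$ that contain $k$ and have $m$
elements. Put $\vartheta=\alpha\varepsilon/(pq)$. Suppose that $m<p$ and
$W=\Lambda^\vartheta\delta\le\eta$.

If $\diam\cC\le\delta$ and $\sep\cC<W$, then one of the two blocks with $m+1$
elements that contain $\cC$ has diameter at most $2W$. If $\diam\cC\le\delta$
and $\sep\cC\ge W$, then the event $\cE(\cC;\delta,W,W)$ occurs. We apply
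Proposition~\ref{P3} to this event $m-1$ times. Each step divides the ratio
$w/\delta$ by $C\log\Lambda$, so the hypotheses remain valid. As a result,
\begin{equation}\label{rec}
G_m(\delta)\le(\log\Lambda)^C\Lambda^{-\vartheta(m-1)}G_m(C\Lambda^\vartheta\delta)
+2G_{m+1}(2\Lambda^\vartheta\delta)+C\Lambda^{-A}.
\end{equation}

Put
\[
g_m(\delta)=(\eta/\delta)^qG_m(\delta),\qquad \delta_0=\eta\Lambda^{-A/q},\qquad
Z_m=1+\sup_{\delta\ge\delta_0}g_m(\delta).
\]
By Proposition~\ref{P2}, $G_p(\delta)\le\Lambda^{-A}$ for $\delta\le\eta$. Hence
$Z_p\le2$. Now let $m<p$. For $\delta\ge\Lambda^{-\vartheta}\eta$ we trivially
have $g_m(\delta)\le\Lambda^{q\vartheta}$. For
$\delta_0\le\delta\le\Lambda^{-\vartheta}\eta$, inequality (\ref{rec}) and the
bound $m-1\ge q$ give
\[
g_m(\delta)\le(\log\Lambda)^Cg_m(C\Lambda^\vartheta\delta)
+C\Lambda^{q\vartheta}Z_{m+1}.
\]
After at most $1+A/(q\vartheta)$ applications of this inequality, the argument
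of $g_m$ reaches the trivial range. Therefore
\[
Z_m\le(\log\Lambda)^C\Lambda^{q\vartheta}Z_{m+1}\le\Lambda^{2q\vartheta}Z_{m+1},
\]
and so $Z_{q+1}\le2\Lambda^{2\varepsilon}$. Since $G_{q+1}$ is non-decreasing,
\[
\PP(\lambda_{k+q}-\lambda_k\le\delta)
\le2\Lambda^{2\varepsilon}\big((\delta/\eta)^q+\Lambda^{-A}\big)
\qquad\mbox{for all }\delta>0 .
\]
Replace $\delta$ by $\delta d_k$ and use (\ref{eta}). As $\varepsilon$ and $A$
are arbitrary, this proves Theorem~\ref{T1}. \qed

\section{Applications}\label{S5}

\subsection{Estimates for almost every domain}

\begin{cor}
For almost every $\omega$ the following assertions hold for all $q\ge1$ and
$\varepsilon>0$.

{\rm(i)} $\lambda_{k+q}-\lambda_k\ge k^{-\sigma-1/q-\varepsilon}d_k$ for all
sufficiently large $k$.

{\rm(ii)} For all sufficiently large $E$ and all $0\le L\le E$,
\[
N(\Omega_\omega,E+L)-N(\Omega_\omega,E)\le
E^\varepsilon\big(1+LE^{(n+s-3)/2}\big).
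\]
\end{cor}

\begin{proof}
Apply Theorem~\ref{T1} with $\varepsilon/2$ in place of $\varepsilon$, with
$A=2$ and with $\delta=k^{-\sigma-1/q-\varepsilon}$. The resulting probabilities
are summable, so (i) follows from the Borel--Cantelli lemma. It is enough to
consider countably many values of $\varepsilon$.

For (ii), use (i) with $1/q$ and $\varepsilon$ small. The indices of the
eigenvalues in $[E,2E]$ are comparable to $E^{n/2}$, and for these indices
$k^{-\sigma}d_k$ is comparable to $E^{(3-n-s)/2}$.
\end{proof}

For $s=1$, assertion (i) is (\ref{as}). Assertion (ii) then says that Weyl's
density $E^{n/2-1}$ bounds the number of eigenvalues, up to $E^\varepsilon$, in
every interval down to the mean spacing. Letting $j_0\to\infty$, we see that
every smooth domain is a $C^s$ limit of domains with properties (i) and (ii).

\subsection{The case of several congruent components}\label{Ssharp}

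Let $s=1$, and let $\Omega_0$ consist of $q+1$ translates of one smooth domain
with disjoint closures. Assume that the partitions of unity on their boundaries
are translates of each other.

\begin{prop}
Let $0<\varepsilon<B$. For large $N$ and $N^{-B}\le\delta\le N^{-\varepsilon}$,
\[
\sum_{cN\le k\le CN}\PP(\lambda_{k+q}-\lambda_k\le\delta d_N)\ge cN\delta^q .
\]
\end{prop}

\begin{proof}
Choose $c_2>0$ so small that each component of $\Omega_\omega$ has at least $cN$
eigenvalues in $[c_2N^{2/n},N^{2/n})$. Divide this interval into at most
$CN/\delta$ disjoint intervals $I$ of length at most $\delta d_N$. Let
$n_I^{(i)}$ be the number of eigenvalues of the $i$-th component in $I$, and put
$Y=\sum_I\prod_{i=1}^{q+1}n_I^{(i)}$. The spectra of the components are
independent and identically distributed. H\"older's inequality gives
\[
\EE Y=\sum_I\big(\EE n_I^{(1)}\big)^{q+1}\ge(CN/\delta)^{-q}(cN)^{q+1}
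\ge cN\delta^q .
\]
Apply Theorem~\ref{T1} with a large fixed $p$ in place of $q$. It shows that,
outside an event of probability at most $N^{-A}$, no $I$ contains more than $p$
eigenvalues. Here $A$ can be taken as large as we wish. Since $Y\le CN^{q+1}$,
the exceptional event contributes $o(N\delta^q)$ to $\EE Y$. Outside this event,
$Y$ is at most $p^{q+1}$ times the number of $k\in[cN,CN]$ with
$\lambda_{k+q}-\lambda_k\le\delta d_N$. Taking expectations completes the proof.
\end{proof}

\end{document}
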